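\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dsp}{\delta_{\mathrm{sp}}}
\newcommand{\dpar}{\delta_{\mathrm{par}}}

\title{Perfect matchings in hypergraphs of linear uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimum $d$-degree which forces a perfect matching in a $k$-uniform hypergraph on $n$ vertices for all $1\le d<k$ and all $n\ge Ck$, where $C$ is an absolute constant. For fixed $k$ and sufficiently large $n$ this threshold was recently found by Han, Lu, Wang and Yuan. Our main tools are a way of turning fractional matchings into integer ones which loses nothing as $k$ grows, and the equality case of Feige's inequality for infinitely divisible distributions.
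\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect matchings in hypergraphs with large degrees}
Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on a set $V$ of $n$ vertices. A \emph{perfect matching} of $H$ is a partition of $V$ into edges. For $1\le d\le k-1$, the \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a $d$-subset of $V$. When $k\mid n$, we write $m_d(k,n)$ for the least $m$ such that $\delta_d(H)\ge m$ guarantees a perfect matching.

There are two standard obstructions. The $k$-sets meeting a fixed set of $n/k-1$ vertices contain no perfect matching, and their minimum $d$-degree is
$$\dsp:=\binom{n-d}{k-d}-\binom{n-d-n/k+1}{k-d}.$$
For $A\subseteq V$ and $i\in\{0,1\}$, let $P(A,i)$ consist of the $k$-sets $e$ with $|e\cap A|\equiv i\pmod 2$. It has no perfect matching if $|A|\not\equiv in/k\pmod 2$. Let $\dpar$ be the maximum of $\delta_d(P(A,i))$ over all such $A$ and $i$. It was conjectured in \cite{HPS,KO} that these obstructions determine $m_d(k,n)$ asymptotically, and in \cite{TZ2} that they do so exactly.

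The cases $d=k-1$ and $d\ge k/2$ were settled in \cite{RRS} and \cite{TZ1}. For $d<k/2$, K\"uhn, Osthus and Townsend \cite{KOT} improved on \cite{HPS,MR} by showing that
\begin{equation}\label{kot}
m_d(k,n)\le\left(\frac{k-d}{k}-\frac{k-d-1}{k^{k-d}}+o(1)\right)\binom{n-d}{k-d},
\end{equation}
and further progress was made in \cite{Han,FK}. By \cite{Alon,FJ}, the asymptotic conjecture follows from Feige's conjecture on sums of nonnegative random variables, which was proved in 2026 \cite{Fu,NW}. Han, Lu, Wang and Yuan then obtained the exact result.

\begin{theorem}[\cite{HLWY}]\label{fixed}
Fix $k\ge3$ and $1\le d\le k-1$. Then $m_d(k,n)=\max\{\dsp,\dpar\}+1$ for all sufficiently large $n\in k\mathbb N$.
\end{theorem}

\subsection{Hypergraphs of large uniformity}
These results require $n$ to be large in terms of $k$. For instance, the absorbing lemma used in \cite{HLWY} absorbs a proportion of the vertices which is exponentially small in $k$. For arbitrary $n\in k\mathbb N$, Daykin and H\"aggkvist \cite{DH} showed that $\delta_1(H)\ge(1-1/k)\binom{n-1}{k-1}$ suffices. Our main result gives the exact threshold as soon as a perfect matching has more than a constant number of edges.

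\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $k\ge3$, all $1\le d\le k-1$ and all $n\in k\mathbb N$ with $n\ge Ck$,
$$m_d(k,n)=\max\{\dsp,\dpar\}+1.$$
\end{theorem}

This yields a sharp form of (\ref{kot}) which is uniform in all three parameters.

\begin{corollary}\label{cor}
For all $k\ge3$, $1\le d\le k-1$ and $n\in k\mathbb N$,
$$m_d(k,n)=\left(\max\left\{\frac12,\,1-\left(1-\frac1k\right)^{k-d}\right\}+O\left(\frac kn\right)\right)\binom{n-d}{k-d},$$
where the implicit constant is absolute.
\end{corollary}

Linear ranges of this kind are known for the related problem of Manickam, Mikl\'os and Singhi, which concerns the number of edges forcing a perfect \emph{fractional} matching \cite{Pok,WL}.

\subsection{Fractional matchings}
As in \cite{Alon,KOT}, we first find a fractional matching by duality and then convert it into an integer one. We use Theorem~\ref{fixed} only for bounded $k$. For unbounded $k$ we cannot use regularity or the usual nibble. Instead we weight each partition of $V$ into $k$-sets by the product of the fractional weights of its parts. We show that the parts of a weighted random partition behave almost independently. The few parts which are not edges are then cut into pieces and absorbed one piece at a time.

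Section~\ref{tools} collects notation and tools. Section~\ref{count} estimates weighted counts of partitions, and Section~\ref{round} uses this to convert fractional matchings. In Section~\ref{frac} we find the fractional matching. Section~\ref{ext} treats hypergraphs close to one of the two obstructions, and Section~\ref{final} completes the proof.

\section{Notation, tools and preliminary results}\label{tools}

\subsection{Notation}
Put $s:=n/k$ and $k':=k-d$. Unless stated otherwise, we consider sequences of hypergraphs along which $k\to\infty$ and $s\to\infty$, with no relation between the two rates. Asymptotic notation, `almost all' and `whp' (with probability $1-o(1)$) refer to this limit and are uniform over the choice of vertices. Random sets and orderings are uniform unless another law is given. Congruences are modulo $2$.

We identify a $k$-graph with its indicator function on $\binom Vk$. For a function $g$ on $\binom Vk$ and $S,U\subseteq V$, let $g(S;U)$ be the mean of $g$ over all $k$-sets $e$ with $S\subseteq e\subseteq S\cup U$. Put
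$$g(S):=g(S;V),\qquad g[U]:=g(\emptyset;U),\qquad \bar g:=g[V].$$
So $\bar H$ is the density of $H$, and $H(v)$ is the normalised degree of $v$.

\subsection{Tools}
The first tool is the theorem of Vlassis and Thomas, applied to the variables $1-W_i/y$.

\begin{theorem}[\cite{VT}]\label{vt}
Let $y>0$ and let $W_1,\dots,W_N\le y$ be independent with mean zero. Let $E_0,\dots,E_N$ be further independent standard exponential variables, and put $K:=\Pp(yE_0+\sum_iW_iE_i\ge0\mid W_1,\dots,W_N)$. Then $\Pp(K\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

The second is the direct sum test of David, Dinur, Goldenberg, Kindler and Shinkar.

\begin{theorem}[\cite{DST}]\label{dst}
Let $n\ge4k$, let $\psi:\binom V{2k}\to\{\pm1\}$, and let $X,Y,Z$ be random disjoint $k$-sets. Suppose that $\psi(X\cup Y)\psi(Y\cup Z)\psi(X\cup Z)=1$ with probability $1-\eps$. Then there is $A\subseteq V$ such that $\psi(W)=(-1)^{|W\cap A|}$ for all but an $O(\eps)$ proportion of the $2k$-sets $W$. The implicit constant is absolute.
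\end{theorem}

Functions on $\binom Va$ decompose orthogonally into the \emph{levels} $j=0,1,\dots$ of the Johnson scheme (see e.g.\ \cite{Fil}). Consider a random $a$-set inside a random $b$-set. Conditional expectation in either direction preserves levels, and it multiplies the squared norm of level $j$ by
\begin{equation}\label{levels}
\prod_{i<j}\frac{(a-i)(n-b-i)}{(b-i)(n-a-i)}\le\left(\frac ab\right)^j.
\end{equation}
In particular, if $S$ is a random set of given size and $e,e'$ are random disjoint sets of given sizes $O(k)$, then
\begin{align}
\Var g(S)&\le(|S|/k)\Var g,\label{var}\\
|\operatorname{Cov}(g(e),g'(e'))|&\le O(1/s)\sqrt{\Var g\,\Var g'}.\label{cov}
\end{align}
Maximal correlation tensorises. So (\ref{cov}) remains true if we also prescribe $|e\cap A|$ and $|e'\cap A|$, where $n/6\le|A|\le n/2$.

Suppose that a martingale $N_0,\dots,N_T$ has increments at most $\zeta$, and that at any time the conditional probability of moving a further distance $\zeta$ is at most $\pi$. Stopping when it has first moved by $\zeta$ and using Doob's inequality gives
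\begin{equation}\label{two}
\Pp\big(\max_t|N_t-N_0|\ge3\zeta\big)\le\pi\zeta^{-2}\Var N_T.
\end{equation}

\subsection{Preliminary results}
The next lemma avoids a union bound over the $n$ vertices, which we could not afford. A related martingale argument appears in \cite{FK}.

\begin{lemma}\label{inherit}
For all $\theta,\Lambda>0$ there is $\eps>0$ such that the following holds for all $k\ge1$ once $s$ is large in terms of $\theta$ and $\Lambda$. Let $g:\binom Vk\to[0,1]$. Delete vertices in random order, and let $U_t$ be the set left after $t$ deletions. With probability at least $1-\bar ge^{-\Lambda s}$, all $t\le\eps n$ and $v\in U_t$ satisfy
$$|g[U_t]-\bar g|\le\theta\quad\text{and}\quad|g(v;U_t)-g(v)|\le\theta.$$
\end{lemma}
\begin{proof}
Put $T:=\lfloor\eps n\rfloor$ and $\zeta:=\theta/7$. For $v\in U$ we have
\begin{equation}\label{step}
g[U-v]-g[U]=-\frac{k}{|U|-k}\big(g(v;U)-g[U]\big).
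\end{equation}
So $g[U_t]$ is a martingale with increments at most $2/s$. By (\ref{var}), its conditional variances sum to at most $4\eps/s$. Let $U^v_t$ be the set left after deleting the first $t$ vertices of $V-v$. Then $N^v_t:=g(v;U^v_t)-g[U^v_t]$ is a difference of two such martingales. By Freedman's inequality \cite{Fre}, (\ref{two}) applies to $g[U_t]$ and to each $N^v_t$ with $\pi=2(4e\eps/\zeta)^{\zeta s/4}$.

We have $\Var g[U_T]\le\bar g$. Also $U_T^v+v$ is distributed as $U_T$ conditioned to contain $v$. So (\ref{step}) and (\ref{var}) give
$$\sum_v\E(N^v_T)^2\le\frac{4n}{n-T}\,\E\sum_{v\in U_T}\big(g(v;U_T)-g[U_T]\big)^2\le4s\bar g.$$
Hence the probability that one of these martingales moves by $3\zeta$ is at most $5s\pi\zeta^{-2}\bar g\le\bar ge^{-\Lambda s}$, for small $\eps$. If none does, the lemma follows, since $U_t^v=U_t-v$ whenever $v\in U_t$.
\end{proof}

If only $o(n)$ vertices are deleted, we may take $\theta=o(1)$. We also apply the lemma to the functions $R\mapsto g(S\cup R)$ in order to control $g(S;U_t)$.

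Let $\beta_j(a,N)$ be the mean of $(-1)^{|M\cap A|}$, where $M$ is a random $j$-subset of an $N$-set and $A$ is a fixed $a$-subset.

\begin{proposition}\label{kraw}
Let $j\le N/4$ and $z:=1-2a/N$. Then $|\beta_j|\le(|z|+2\sqrt{j/N})^j$. If $j=o(N)$ and $a\le N/5$, then $z^{(1+o(1))j}\le\beta_j\le z^j$.
\end{proposition}
\begin{proof}
We have $\beta_0=1$ and $\beta_1=z$. Multiplying $(-1)^{|M\cap A|}$ by $\sum_v(-1)^{1_A(v)}=Nz$ shows that $(N-l)\beta_{l+1}=Nz\beta_l-l\beta_{l-1}$. The first bound follows by induction on $l$. The ratios $r_l:=\beta_l/\beta_{l-1}$ satisfy $r_{l+1}=z-l(1/r_l-z)/(N-l)$. So $r_l\in[z^2,z]$ implies that $z-o(1-z)\le r_{l+1}\le z$, which gives the second bound.
\end{proof}

In particular, if $a\le n/2$ and $k/4\le j\le k$, then $\beta_j(a,n)=o(1)$ if and only if $a/s\to\infty$.

\begin{proposition}\label{barriers}
For all $k\ge3$ and large $s$ we have
$$\dsp\Big/\binom{n-d}{k'}=1-(1-1/k)^{k'}+O(1/s),\qquad \frac12-\sigma\le\dpar\Big/\binom{n-d}{k'}\le\frac12+O(1/s),$$
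where $\sigma=O(1/s)$ and $\sigma\le(O(s^{-1/2}))^{k'}$.
\end{proposition}
\begin{proof}
The first estimate holds as $(s-1)/(n-d-l)=(1+O(1/s))/k$ for $0\le l<k'$. For the lower bound on $\dpar$, take $A$ of suitable parity with $||A|-n/2|\le1$ and apply Proposition~\ref{kraw} with $z=O(1/s)$. For the upper bound, take two $d$-sets which differ by exchanging some $u\in A$ for some $v\notin A$. Their neighbourhoods are complementary on the $k'$-sets avoiding $u$ and $v$.
\end{proof}

\section{Weighted counts of partitions}\label{count}

Let $k\mid n$, let $(e_1,\dots,e_s)$ be a random partition of $V$ into $k$-sets, and put $Z(f):=\E\prod_if(e_i)$. Part (i) below is in the spirit of the permanent inequalities of \cite{CLL,BC}.

\begin{lemma}\label{Z}
Fix $0<a<1<b$ and let $f:\binom Vk\to[a,b]$.
\begin{enumerate}
\item[(i)] $Z(f)\le(\bar f+o(1))^s$.
\item[(ii)] If $f(v)=1$ for all $v\in V$, then $Z(f)\ge e^{-o(s)}$.
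\end{enumerate}
\end{lemma}
\begin{proof}
Given an ordering $v_1,\dots,v_n$ of $V$, we reveal a $k$-set $e$ by deciding at step $t$ whether $v_t\in e$. Let $F$ be the mean of $f$ over the $k$-sets consistent with the earlier steps. Let $q$ be the probability that a uniformly chosen consistent set contains $v_t$, and let $p$ be the same probability when the set is chosen with weight $f$. Then $q=|e\cap\{v_t,\dots,v_n\}|/(n-t+1)$ and $p=O(q)$. Step $t$ multiplies $F$ by $p/q$ if $v_t\in e$, and by $(1-p)/(1-q)$ otherwise. For the $i$th of several sets we write $F_i,p_i,q_i$.

Put $R:=\lceil s^{0.9}\rceil$, $T:=n-R$ and $\rho:=s^{-3/4}$. We only perform the first $T$ steps. Call $e$ \emph{flat} if $q\le\rho$ at all of them. For random $e$ the process $q$ is a martingale, and $Rq$ is hypergeometric with mean at most $1$ after step $T$. Doob's inequality for $e^{Rq}$ shows that $e$ is flat with probability at least $1-e^{2-s^{0.15}}$.

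(i) Fix $\theta\in(0,1)$ and use the above notation for $f^{1/\theta}$ in place of $f$. Reveal all parts of the random partition simultaneously. The odds ratio $r_i:=p_i(1-q_i)/(q_i(1-p_i))$ is a ratio of two means of $f^{1/\theta}$. So it is bounded, and $r_i^\theta-1\le\theta(r_i-1)-c(r_i-1)^2$ for some constant $c>0$. If all $q_i\le\rho$, then one step multiplies $\prod_iF_i^\theta$ on average by
$$\Big(1+\sum_iq_i(r_i^\theta-1)\Big)\prod_i\big(1+q_i(r_i-1)\big)^{-\theta}\le\exp\Big(\sum_i(q_i^2-cq_i)(r_i-1)^2\Big)\le1.$$
After step $T$ all but at most $R$ parts are complete. Hence
$$\E\Big[\prod_if(e_i);\text{ all parts are flat}\Big]\le(b/a)^R\big(\E f(e)^{1/\theta}\big)^{\theta s}.$$
Average this over all orderings. Any fixed partition has only flat parts for at least half of them, so $Z(f)$ is at most twice the right hand side. Now let $\theta\to1$.

(ii) Fix an ordering and a small $\tau>0$, and put $j:=\lfloor(1-\tau)s\rfloor$. Let $\nu$ be the law on $k$-sets with density $f$. We build sets $C_1,\dots,C_j$ simultaneously, putting $v_t$ into $C_i$ with probability $p_i$. These $j$ events are taken to be mutually exclusive if $\sum_ip_i\le1$. Otherwise we call the step \emph{overloaded} and take them to be independent. Each $C_i$ has law $\nu$.

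For any functions $g_i$ we have, also conditionally on any initial steps,
\begin{equation}\label{factor2}
\Var\sum_ig_i(C_i)\le2\sum_i\Var g_i(C_i).
\end{equation}
Indeed, the Doob martingale of $g_i(C_i)$ has increment $(1_{v_t\in C_i}-p_i)\Delta_i$ for some predictable $\Delta_i$. In an exclusive step put $p_0:=1-\sum_ip_i$ and $\Delta_0:=0$. The sum of the increments then has variance $\sum_{0\le i<l}p_ip_l(\Delta_i-\Delta_l)^2\le2\sum_ip_i(1-p_i)\Delta_i^2$. In an overloaded step the variances add.

At step $t$ put $u_i:=p_i-q_i$, $Y_t:=\sum_iu_i$ and $q_0:=1-\sum_iq_i$. We claim that whp all $C_i$ are flat and
\begin{equation}\label{good}
\sum_{t\le T}\Big(Y_t^2+\sum_iu_i^2\Big)\le\sqrt s,\qquad |Y_t|\le\tau/4\ \text{ and }\ q_0\ge\tau/2\ \text{ for all }t\le T.
\end{equation}
Since $\sum_ip_i=1-q_0+Y_t$, no step is then overloaded.

Flatness is clear as $f\le b$. Under the uniform law $F$ is a bounded martingale with conditional variances $F^2u^2/(q(1-q))$. So $\sum_t\E u_i^2/q_i=O(1)$, under $\nu$ as well. Moreover $\E p_i=\E q_i=1/s$, because $f(v)=1$ for all $v$. Let $u_i':=u_i1_{q_i\le\rho}$ and $Y_t':=\sum_iu'_i$. Then $|u_i'|=O(\rho)$ and $\sum_t\E(u_i')^2=O(\rho)$. By Cauchy--Schwarz and (\ref{factor2}),
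$$\sum_t(\E Y_t')^2=O(s^2e^{-s^{0.15}})=o(1),\qquad\sum_t\Var Y_t'=O(s\rho)=O(s^{1/4}).$$
Markov's inequality now gives the first part of (\ref{good}).

Next stop the Doob martingale of $Y_t'$ just before the first overloaded step. Its increments are $O(\rho)$, and by (\ref{factor2}) its remaining variance is always $O(s\rho^2)=O(s^{-1/2})$. By Chebyshev's inequality and (\ref{two}), it moves by $\tau/5$ with probability $O(s^{-1/2})\Var Y_t'$. Summing over $t$ shows that whp $|Y_t|\le\tau/4$ for every $t$ not preceded by an overloaded step.

Until such a step occurs, step $t$ changes $q_0$ by $Y_t/(n-t)$ plus a martingale increment of variance at most $(n-t)^{-2}$. By Cauchy--Schwarz and Doob's inequality, the total change is whp always $O(s^{1/4}R^{-1/2})=o(1)$. As $q_0\ge\tau$ initially, (\ref{good}) follows by induction on $t$.

We now compare this process with the revealing of $e_1,\dots,e_j$. Write their likelihood ratio after $T$ steps as $\prod_iF_i\prod_tL_t$, and put $x_i:=u_i/(1-q_i)$. In an exclusive step,
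$$L_t\prod_l(1-x_l)=\begin{cases}1-x_i&\text{if }v_t\in C_i,\\(q_0-Y_t)/q_0&\text{if $v_t$ lies in no }C_i.\end{cases}$$
The conditional mean of the right hand side is $1-\sum_ix_i-\sum_iu_ix_i+Y_t^2/q_0$, and $u_ix_i\ge0$. So while all $q_i\le\rho$ and $q_0\ge\tau/2$, the conditional mean of $L_t$ is at most $\exp(2Y_t^2/\tau+2\sum_iu_i^2)$. Dividing by these bounds gives a supermartingale. By Markov's inequality and (\ref{good}), whp $\prod_tL_t\le e^{O(\sqrt s)}$.

Summing over these outcomes shows that $\E\prod_{i\le j}F_i\ge e^{-O(\sqrt s)}$ for the random partition. Thus $Z(f)\ge a^{s-j}(a/b)^Re^{-O(\sqrt s)}$. Finally let $\tau\to0$.
\end{proof}

\section{From fractional matchings to perfect matchings}\label{round}

If $f\ge0$ vanishes outside $H$ and $f(v)=1$ for all $v$, then $f/\binom{n-1}{k-1}$ is a perfect fractional matching of $H$. The exchange used in the next proof is a version of the absorbers of \cite{RRS,HPS}, with pieces in place of single vertices.

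\begin{theorem}\label{rounding}
Fix $\gamma,\eta>0$ and let $k\mid n$. Suppose that $\alpha:=\bar H\ge1/2+\gamma$ and that $H(v)\ge1-\alpha+\gamma$ for all $v$. Suppose also that some $f$ satisfies
$$\gamma H\le f\le1/\gamma,\qquad f(v)=1\text{ for all }v,\qquad\overline{f(1-H)}=o(1).$$
Then $H$ has a perfect matching. If $f\equiv1$, then whp a random partition can be turned into a perfect matching by changing at most $5\eta s$ parts.
\end{theorem}
\begin{proof}
We may decrease $\eta$. Choose constants $\eps\ll\lambda\ll\eta\ll\xi\ll\theta\ll\gamma$ and replace $f$ by $(1-\eps)f+\eps$. Let $\mathbb Q$ be the law on partitions with density $\prod_if(e_i)/Z(f)$, and order each part at random. By Lemma~\ref{Z}(ii) this density is at most $\gamma^{-s}e^{o(s)}$. Call an event \emph{negligible} if it has probability at most $(\gamma/5)^s$ under the uniform law. Its $\mathbb Q$-probability is then at most $4^{-s}$.

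Apply Lemma~\ref{Z}(i) to $f(2-H)$, whose mean is at most $1+\eps+o(1)$. This shows that, under $\mathbb Q$, whp at most $2\eps s$ parts are non-edges. Fix a set $J$ of $\lceil2\eps s\rceil$ indices. Up to negligible events, we will show that with $\mathbb Q$-probability $1-e^{-\gamma^7s}$ the parts indexed by $J$ can be absorbed, provided that all other parts are edges. A union bound over $J$ then proves the theorem. All probabilities below refer to the uniform law.

\emph{Step 1: cutting into pieces.}
Expose the vertices of the parts indexed by $J$ in order. Let $U_t$ be the unexposed set at time $t$, and let $U$ be the final one. By Lemma~\ref{inherit} we may assume that $H[U_t]$, $f[U_t]$ and all $H(v;U_t)$ stay within $\theta$ of their initial values.

We divide the exposed sequence into \emph{runs}. A run $S$ starting at time $t$ grows until $|H(S;U_t)-H[U_t]|>\theta$, or $|S|=\lfloor\xi k\rfloor$, or its part ends. By (\ref{var}) and Doob's inequality, the first event occurs within $\lambda k$ steps with conditional probability at most $\lambda/\theta^2$. At most $2|J|/\lambda\le\eta s/2$ runs end in any other way. So there are more than $\eta s$ runs with probability at most $2^{\eta s}(\lambda/\theta^2)^{\eta s/2}$, which is negligible.

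Whenever a run ends by the first event, split off its last vertex. We obtain at most $2\eta s$ nonempty \emph{pieces}, each of size at most $\xi k$. When its run ends, each piece has normalised degree at least $1-\alpha+\gamma-3\theta$ into the unexposed set. Applying Lemma~\ref{inherit} from that time on, we may assume that every piece $S'$ satisfies
$$H(S';U)\ge1-\alpha+\gamma-4\theta.$$
From now on we condition on the exposed sequence.

\emph{Step 2: finding exchanges.}
Call a set $S$ \emph{strong} if $H(S;U)\ge1/2+\gamma/4$. The empty set is strong, and a strong $k$-set is an edge. Group the parts in $U$ into fixed pairs, with at most one part left over. Let $S'$ be a piece of size $b$ which is preceded by $a$ vertices in its part. Write a pair of parts as $(T\cup R,\,T'\cup R')$, where $T$ and $T'$ consist of the first $a$ and $b$ vertices respectively. The pair \emph{serves} $(S,S')$, where $S$ is an $a$-set, if
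$$T\cup R,\ \ T'\cup R',\ \ S\cup R,\ \ S'\cup R'\in H\quad\text{and}\quad T\cup T'\text{ is strong}.$$
The \emph{candidates} for $S'$ are the sets $T\cup T'$ defined by the preceding piece, one for each pair. If $a=0$, the only candidate is $\emptyset$. We claim that, with the required $\mathbb Q$-probability, more than $2\eta s$ pairs serve $(S,S')$ for every piece $S'$ and every strong candidate $S$.

There are $O(s^2)$ choices of $(S,S')$, so fix one. Condition on the pair defining $S$ and on the leftover part, and let $U'$ be the rest of $U$. By Lemma~\ref{inherit}, up to negligible events, passing from $U$ to $U'$ changes $H[U]$, $f[U]$, $H(S;U)$ and $H(S';U)$ by at most $\theta$. By Markov's inequality, the same holds for $H(D;U)$ for almost all $(a+b)$-sets $D\subseteq U'$.

Consider a random pair in $U'$. By averaging, $H(T;U')\ge1/2+\gamma/2$ with probability at least $\gamma/3$. Given such a $T$, we have $H(T\cup T';U')\ge1/2+\gamma/3$ with probability at least $\gamma/6$. By (\ref{var}), $H(T';U')\ge\alpha-3\theta$ with probability at least $1-\xi/\theta^2$. So with probability at least $\gamma^2/20$ all three bounds hold and $T\cup T'$ is strong.

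Whp, deleting the other vertices of the pair changes the normalised degrees of $S,T,S',T'$ by $o(1)$. The degrees of $S$ and $T$ sum to at least $1+\gamma/2$, and so do those of $S'$ and $T'$. Choosing $R$ and then $R'$, we see that the pair serves with probability at least $\gamma^4/100$.

For a $2k$-set, let $g$ be the mean of $f(T\cup R)f(T'\cup R')(1-\frac121_{\text{serves}})$ over its orderings. By (\ref{cov}),
$$g[U']\le(1+2\theta)^2+o(1)-\gamma^6/800\le1-\gamma^6/1000.$$
There are at least $s/3$ pairs in $U'$. So Lemma~\ref{Z}(i), applied to $g$, gives
$$\E\Big[\prod_if(e_i);\text{ at most $2\eta s$ pairs serve}\Big]\le\gamma^{-|J|-3}\,2^{2\eta s}\big(1-\gamma^6/1000+o(1)\big)^{s/3}\le e^{-\gamma^6s/4000}.$$
As $Z(f)\ge e^{-o(s)}$ and we may assume that $\gamma$ is small, the claim follows.

\emph{Step 3: absorbing.}
For each part indexed by $J$, start with $S=\emptyset$ and take its pieces $S'$ in order. Choose an unused pair which serves $(S,S')$, replace its two edges by $S\cup R$ and $S'\cup R'$, and continue with the strong set $T\cup T'$ in place of $S$. After the last piece, $S$ is a strong $k$-set and hence an edge. At most $|J|+4\eta s\le5\eta s$ parts are changed.
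\end{proof}

In the extremal cases we use the following rainbow version.

\begin{lemma}\label{rainbow}
Fix $c>0$ and let $F_1,\dots,F_s$ be $k$-graphs on the same $sk$ vertices, with average $g$. Suppose that $\bar g=1-o(1)$, that $\bar F_i\ge c$ for all $i$, and that $g(v)\ge c$ for all $v$. Then there is a partition $(e_1,\dots,e_s)$ with $e_i\in F_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $H:=\{e:g(e)\ge c/2\}$. Then $\bar H=1-o(1)$ and $H(v)\ge c/2$ for all $v$. For a random partition, whp $\sum_lg(e_l)=(1-o(1))s$. By Lemma~\ref{Z}(i) applied to $1-F_i/2$, whp every $F_i$ contains at least $cs/2$ parts. Apply Theorem~\ref{rounding} with $f\equiv1$ and $\eta\ll c$, and join each edge of the resulting matching to the $F_i$ containing it. This bipartite graph has minimum degree at least $cs/3$ and at most $6\eta s^2$ non-edges. A violation of Hall's condition would give at least $(cs/3)^2$ non-edges.
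\end{proof}

\section{Degree conditions for fractional matchings}\label{frac}

We need a limiting form of Feige's inequality, with its equality case. The inequality is proved as in \cite{Fu}, by combining Theorem~\ref{vt} with Gr\"unbaum's inequality. For standard facts on L\'evy processes and triangular arrays see \cite{Sato,Kal}.

\begin{lemma}\label{levy}
Let $y\ge0$. Let $\xi\not\equiv0$ be infinitely divisible, with $\E\xi\ge0$ and L\'evy measure supported on $(-\infty,y]$. Then $\Pp(\xi>-y)\ge1/e$. Equality implies that $y=0$ and $\xi=b(1-N)$, where $b>0$ and $N$ is Poisson with mean $1$.
\end{lemma}
\begin{proof}
View $\xi$ as the value at time $1$ of a L\'evy process with Gaussian variance $\sigma^2$ and jumps $\Delta_j$. Take independent standard exponentials $E_j$ and a standard Gaussian $G$. Conditionally on the path, define
$$\Xi:=\xi-\E\xi+yE_0+\sigma G+\sum_{j\ge1}\Delta_j(E_j-1),\qquad K:=\Pp(\Xi\ge0).$$
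We first show that
\begin{equation}\label{K}
\Pp(K\le\alpha)\le\alpha\quad\text{for all }\alpha\in[0,1].
\end{equation}
Take the increments over $M$ equal time intervals, cap them at $y+\eps$ and centre them. For large $M$ this gives independent $W_i\le y+2\eps$. As no jump exceeds $y$, capping changes their sum by $o(1)$ in $L^1$ as $M\to\infty$. So, in probability, $\sum W_i\to\xi-\E\xi$ and $\sum W_i^2\to\sigma^2+\sum\Delta_j^2$, and the large $W_i$ converge to the large jumps. By Lindeberg's theorem, the conditional law of $(y+2\eps)E_0+\sum W_iE_i$ converges to that of $\Xi+2\eps E_0$. Now (\ref{K}) follows from Theorem~\ref{vt} on letting $\eps\to0$.

Given the path, $\Xi$ is log-concave, with mean $\mu\le\xi+y$ and variance $Q:=y^2+\sigma^2+\sum\Delta_j^2$. If $Q=0$ then $\xi$ equals its drift, which is positive. So suppose that $Q>0$. The distribution function $\Phi$ of $\Xi$ is log-concave and $\E\log\Phi(\Xi)=-1$, so $\Phi(\mu)\ge1/e$ by Jensen's inequality. Hence $K\le1-1/e$ whenever $\xi\le-y$, and (\ref{K}) gives the inequality in the lemma.

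Equality in Jensen's inequality makes $-\Xi$ a shifted exponential, so that $\Xi$ has third cumulant $-2Q^{3/2}$. In general its third cumulant is $2(y^3+\sum\Delta_j^3)$. Standardised log-concave laws form a compact set on which moments are continuous. So for every $\rho>0$ there is $c>0$ such that
\begin{equation}\label{strict}
\Phi(\mu)\ge1/e+c\quad\text{if}\quad-\Delta_j\le(1-\rho)\sqrt Q\text{ for all }j.
\end{equation}

Now suppose that $\Pp(\xi>-y)=1/e$. First, the jumps are bounded below. Otherwise, for large $T$, the jumps below $-2T$ have a small rate $\pi>0$. Let $\xi'$ be $\xi$ without them, and put $p:=\Pp(\xi'>-y)\ge1/e$. Adding jumps $-T$ at rate $2\pi$ to $\xi'$ gives a variable of mean at least $\E\xi$. It exceeds $-y$ with probability at most
$$e^{-2\pi}p+2\pi\Pp(\xi'>T-y)<e^{-\pi}p\le1/e,$$
since $\Pp(\xi'>T-y)\to0$ as $T\to\infty$. This contradicts the inequality already proved.

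Second, $y=\sigma=0$. Otherwise (\ref{strict}) applies to every path with the same $\rho$. Then $K\le1-1/e-c$ on $\{\xi\le-y\}$, contradicting (\ref{K}).

Third, the jumps are bounded away from $0$. Suppose not, and choose a small $x>0$ such that jumps in $[-2x,-x]$ have positive rate. The rest of $\xi$ has support $\mathbb R$ or $(-\infty,b]$, where $b>0$ is the drift \cite[Theorem 24.10]{Sato}, and we may assume that $4x<b$. So for every $\eps>0$, with positive probability there are exactly two such jumps and $0<\xi<\eps$. On this event (\ref{strict}) applies, and $\Xi$ has density at most $Q^{-1/2}\le1/x$. Hence $K\le1-1/e-c+\eps/x<1-1/e$ for small $\eps$. But then $\Pp(K\le1-1/e)>1-1/e$, contradicting (\ref{K}).

After scaling we therefore have $\xi=1-\eta$, where $\eta\ge0$ is compound Poisson with $\E\eta\le1$ and with jumps bounded away from $0$. Let $\pi$ be the rate of its jumps of size at least $1$, and let $\eta'$ be the sum of the others. Then $\lambda:=\E\eta'\le1-\pi$ and $\Pp(\eta'<1)=e^{\pi-1}\le e^{-\lambda}$.

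Suppose that $\lambda>0$. For $\lambda-\eta'$ in place of $\xi$ we have $\Xi=\lambda-Y$, where $Y=\sum|\Delta_j|E_j$. If $\eta'\ge1$ there are at least two jumps, so (\ref{strict}) gives $\Pp(Y>1)\ge1/e+c$. By log-concavity, $\Pp(Y>\lambda)\ge(1/e+c)^\lambda$. So (\ref{K}) yields $\Pp(\eta'\ge1)<1-e^{-\lambda}$, a contradiction. Thus $\lambda=0$ and $\pi=1$, and all jumps of $\eta$ equal $1$.
\end{proof}

\begin{lemma}\label{fractional}
Let $d/k\to\kappa\le1/2$ and fix $\delta$ with $1-e^{\kappa-1}\le\delta<1$. Suppose that $H(v)\ge\delta-o(1)$ for all $v$, and that $H(L)\ge\delta-o(1)$ for almost all $d$-sets $L$. Then one of the following holds along a subsequence.
\begin{enumerate}
\item[(i)] There are a constant $\gamma>0$ and a function $f$ with $\gamma H\le f\le H/\gamma$ and $f(v)=1$ for all $v$.
\item[(ii)] $\delta=1-e^{\kappa-1}$, and some set $A$ of $(1+o(1))s$ vertices has $H[V\setminus A]=o(1)$.
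\end{enumerate}
\end{lemma}
\begin{proof}
Consider the functions $w(e)=\sum_{v\in e}w_v$ on $\binom Vk$ with $\sum_vw_v=0$. Suppose first that $\E[w_+H]\ge c\,\E|w|$ for all such $w$ and some constant $c>0$. The functionals $w\mapsto\E[gw]$ with $0\le g\le H$ form a compact convex set with support function $\E[w_+H]$. So this set contains $w\mapsto-c\,\E[Hw]$. For the corresponding $g$, the value $(g+cH)(v)$ does not depend on $v$, and normalising $g+cH$ gives (i). So we may assume that there are $w$ with $\E|w|=1$ and $\E[w_+H]=o(1)$.

Let $x_1,\dots,x_k$ be independent random vertices and let $e$ be a random $k$-set containing them. Put $W_i:=w_{x_i}$ and $S:=\sum_iW_i$. Then $S-w(e)=\sum_{j\ge2}w(N_j)-w(N_0)$, where $N_j$ is the set of vertices drawn at least $j$ times and $N_0:=e\setminus\{x_1,\dots,x_k\}$. Each of these sets is uniform given its size, and $\E|N_j|\le ks^{1-j}$ and $\E|N_0|\le k/s$. For a random $r$-set $N$ with $r\le k$ we have
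$$\E|w(N)|\le\E|W_1+\dots+W_r|\le O(\sqrt{r/k})\,\E|S|.$$
The first inequality is Hoeffding's \cite[Theorem 4]{Hoe}. The second is the Marcinkiewicz--Zygmund inequality for sums of $r$ consecutive terms. Hence $\E|S-w(e)|=O(s^{-1/2})\E|S|$, and so
$$\E S=0,\qquad\E|S|=1+o(1),\qquad\E[S_+H(e)]=o(1).$$
Given $x_1$, the event $e\in H$ has probability at least $\delta-o(1)$. The same holds given almost any $x_1,\dots,x_d$. Since $S$ is tight, along a subsequence there is a L\'evy process $(\xi_t)$ such that any sum of $(t+o(1))k$ of the $W_i$ converges in law to $\xi_t$.

Let $y_0:=\inf\{y:\Pp(\xi_1>-y)>1-\delta\}$, so that $\Pp(\xi_1>-y_0)\le1-\delta$. We claim that
\begin{equation}\label{upper}
k\,\E(W_1-y)_+=o(1)\quad\text{for every }y>y_0.
\end{equation}
Take $y'\in(y_0,y)$ and $\gamma>0$ with $\Pp(\xi_1>-y')>1-\delta+3\gamma$. Let $D$ consist of the $\lceil\gamma s\rceil$ heaviest vertices. Given $x_1\in D$, with probability at least $\gamma$ we have $e\in H$ and $S-W_1>-y'$, and no other $x_i$ lies in $D$. By symmetry,
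$$\gamma k\,\E[(W_1-y')_+;\,x_1\in D]\le\E[S_+H(e)]=o(1).$$
So the mean of $(w_v-y')_+$ over $D$ is $o(1)$. Thus $w_v<y$ outside $D$, and (\ref{upper}) follows.

Since $\E W_1=0$, (\ref{upper}) implies that $y_0\ge0$. It also shows that $\xi$ has no jumps above $y_0$. By the convergence criterion for triangular arrays, the sum of the $W_i$ truncated to $[-y,y]$ is bounded in $L^2$. Together with (\ref{upper}), this makes $S_+$ uniformly integrable. Hence $\E(\xi_1)_+=1/2$, and $\E\xi_1\ge0$ by Fatou's lemma.

If $\kappa=0$, then Lemma~\ref{levy} gives $\delta=1-1/e$ and $\xi_1=b(1-N)$.

Suppose that $\kappa>0$. If $\Pp(\xi_{1-\kappa}>-y)>1-\delta$, then conditioning on $x_1,\dots,x_d$ shows that $(W_1+\dots+W_d-y)_+\to0$ in probability, so $\xi_\kappa\le y$. As $\xi_\kappa$ is bounded above, $\xi_t=bt-\eta_t$ for a subordinator $\eta$ without drift. Here $b>0$ and $\E\eta_1\le b$. The essential supremum of $\xi_\kappa$ is $b\kappa$, and so
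$$\Pp(\eta_{1-\kappa}<b)=\Pp(\xi_{1-\kappa}>-b\kappa)\le1-\delta\le e^{\kappa-1}.$$
Apply Lemma~\ref{levy} with $y=0$ to $b-\eta_{1-\kappa}-bN'$, where $N'$ is an independent Poisson variable with mean $\kappa$. Equality must hold. So again $\delta=1-e^{\kappa-1}$ and $\xi_1=b(1-N)$.

In both cases let $A:=\{v:w_v<-b/2\}$. The convergence criterion shows that $|A|/s\to1$, and that the sum of the $W_i$ with $x_i\notin A$ tends to $b$ in probability. So $\Pp(e\in H,\,e\cap A=\emptyset)\le(2/b)\E[S_+H(e)]+o(1)=o(1)$, which gives (ii).
\end{proof}

\section{The extremal cases}\label{ext}

In this section and the next, $k\mid n$ and $\delta_d(H)>\max\{\dsp,\dpar\}$. We assume that $d/k\to\kappa$ and put $\delta:=\max\{1/2,1-e^{\kappa-1}\}$. By Proposition~\ref{barriers}, $H(L)\ge\delta-o(1)$ whenever $|L|\le d$.

When $k$ is much larger than $s$, deleting one badly chosen edge may destroy all the others. So the edges which overcome an obstruction must be chosen at random, and here the factor $\bar g$ in Lemma~\ref{inherit} is essential.

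\subsection{The space obstruction}

\begin{lemma}\label{space}
Suppose that $\delta=1-e^{\kappa-1}$, and that $H[V\setminus A_0]=o(1)$ for some set $A_0$ of size $(1+o(1))s$. Then $H$ has a perfect matching.
\end{lemma}
\begin{proof}
Note that $k'\ge0.69k$. Extend a random $d$-subset of $V\setminus A_0$ to a random $k$-set $e$. Then $|e\cap A_0|$ is asymptotically Poisson with mean $1-\kappa$, and $e$ is uniform given this number. We have $\Pp(e\notin H)\le e^{\kappa-1}+o(1)$, and the sets avoiding $A_0$ already account for this. So almost all $k$-sets meeting $A_0$ are edges. Hence all but $o(s)$ vertices of $A_0$ are \emph{full}, meaning that $H(v)=1-o(1)$.

Fix a small $\theta>0$ and let $A:=\{v:H(v;V\setminus A_0)\ge\theta\}$. This set contains the full vertices, and $|A\setminus A_0|=o(s)$ by (\ref{var}). If $|A|>s$, remove full vertices from $A$ until $|A|=s$. Now $|A|=s-r$ with $0\le r=o(s)$.

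Put $B:=V\setminus A$. For $a\in A$ let $F_a:=\{R\in\binom B{k-1}:R+a\in H\}$, and let $g$ be the average of the $F_a$. Then $y:=1-\bar g=o(1)$ and $\bar F_a\ge\theta/2$. Every $v\in B$ has $g(v)\ge1/2$. This is clear for full vertices, and for the others it follows from
$$1/2-o(1)\le H(v)\le\theta/e+g(v)/e+(1-2/e)+o(1).$$
If $r=0$ we are done by Lemma~\ref{rainbow}.

So let $r\ge1$. Let $X$ be the $k$-graph induced by $H$ on $B$. It has density $x=o(1)$ and normalised degrees at most $2\theta$. Put $N:=|B|-d$. As $\delta_d(H)>\dsp$, counting the non-edges through a random $d$-subset of $B$ gives
$$(1-x)\binom N{k'}+y|A|\binom N{k'-1}<\binom{N-r+1}{k'}.$$
Hence $x>y/2+(r-1)/(2s)$.

Delete random disjoint $k$-sets $e_1,\dots,e_r$ from $B$. This leaves $(s-r)(k-1)$ vertices. Apply Lemma~\ref{inherit} to $1-g$ and to each $1-F_a$. It shows that the hypotheses of Lemma~\ref{rainbow} persist, except with probability at most $2sye^{-s}$. So it suffices to show that $\Pp(e_1,\dots,e_r\in X)$ is larger than this. For $r=1$ this holds as $x>y/2$. So let $r\ge2$, in which case $x\ge r/(4s)$.

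Let $X_1$ be the level-one component of $X$ and put $\omega:=\E X_1^2=\E XX_1$. Then $X_1(e)$ is a sum of centred vertex weights of size $O(\theta)$. Comparison with independent sampling gives $\E X_1^4=O(\omega^2+\theta^2\omega)$. By H\"older's inequality $\omega^4\le x^3\E X_1^4$, and so $\omega\le x/100$ if $\theta$ is small. For a random $100k$-set $W\subseteq B$, (\ref{levels}) now gives
$$\E X[W]^2\le x^2+\omega/100+x/10^4\le3x/10^4.$$
Call $W$ \emph{rich} if $X[W]\ge x/4$. By the Paley--Zygmund inequality, this has probability at least $1800x$. Among $\lceil s/200\rceil$ random disjoint sets $W$, the expected number of rich ones is therefore at least $2r$. So at least $r$ are rich with probability at least $1/s$. Choosing a random $k$-set in each of the first $r$ sets, we obtain
$$\Pp(e_1,\dots,e_r\in X)\ge\frac1s\binom sr^{-1}\Big(\frac x4\Big)^r=e^{-o(s)},$$
as required.
\end{proof}

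\subsection{The parity obstruction}
The first lemma does not use the degree condition on $H$.

\begin{lemma}\label{finish}
Let $P:=P(A,i)$ and $B:=V\setminus A$, where $|A|\equiv is$ and $\min\{|A|,|B|\}/s\to\infty$. Let $Y\subseteq P$ satisfy $\bar Y=o(1)$ and $Y(v)\le1/4+o(1)$ for all $v$. Then $P\setminus Y$ has a perfect matching.
\end{lemma}
\begin{proof}
By Lemma~\ref{inherit}, we may delete fewer than $100$ random edges of $P\setminus Y$ and assume that $s=100r$. By (\ref{var}), all but $o(s)$ vertices have $Y(v)=o(1)$. Among these choose disjoint pairs $D_h$, for $h\in\mathbb Z_r$, each with one vertex in $A$ and one in $B$. Let $V'$ be the set of remaining vertices. A random $k$-set lies in $V'$ with probability at least $0.97$. So $Y[V']=o(1)$, and $Y(u;V')=o(1)$ for $u\in D_h$. By Proposition~\ref{kraw} we also have $(P\setminus Y)(v;V')\ge1/6$ for all $v$.

For $l\in\{99,100\}$, let $F_h^l$ consist of the $(lk-2)$-sets $R\subseteq V'$ with the following property. Whenever $u\in D_{h-1}$ and $u'\in D_h$ satisfy $|(R+u+u')\cap A|\equiv li$, the set $R+u+u'$ has a perfect matching in $P\setminus Y$. We claim that $F^l_h$ has density $1-o(1)$.

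Partition a random $R$ at random into two $(k-1)$-sets, to be extended by $u$ and $u'$, and $l-2$ sets of size $k$. Whp none of the resulting $k$-sets lies in $Y$. Almost every $R$ contains an unbounded number of disjoint pairs with one vertex in each of $A$ and $B$. Whp any two consecutive parts share one of these pairs, and swapping its vertices flips both parities. So if the total parity is right, all $l$ sets lie in $P$ with probability $2^{1-l}-o(1)$. The claim follows.

The union of an edge of $P\setminus Y$ with a disjoint member of $F^{99}_h$ lies in $F^{100}_h$. So all normalised vertex degrees of $F_h^{100}$ are at least $1/7$. Lemma~\ref{rainbow} now partitions $V'$ into sets $R_h\in F^{100}_h$.

Give $R_1$ either vertex of $D_0$. For $h=1,\dots,r-1$ in turn, give $R_h$ the vertex of $D_h$ which makes its intersection with $A$ even, and pass the other vertex to $R_{h+1}$. Finally $R_r$ receives the unused vertex of $D_0$. Its parity is right because $|A|$ is even. Each extended set has a perfect matching.
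\end{proof}

\begin{lemma}\label{parity}
Suppose that $\bar H=1/2+o(1)$, and that $H\triangle P(A,i)$ has density $o(1)$ for some $A$ and $i$. Then $H$ has a perfect matching.
\end{lemma}
\begin{proof}
Here $\delta=1/2$, so $d\ge0.3k$. Choose $P=P(A,i)$ to minimise $|H\triangle P|$. We may assume that $a:=|A|\le n/2$. Let $X:=H\setminus P$ and $Y:=P\setminus H$ have densities $x$ and $y$. By Proposition~\ref{kraw}, $a/s\to\infty$ and $P(v)=1/2+o(1)$ for all $v$. Moving $v$ to the other side cannot decrease $|H\triangle P|$, so $X(v)+Y(v)\le1/2$. Since $H(v)\ge1/2-o(1)$, it follows that $Y(v)\le1/4+o(1)$.

If $a\equiv is$ we apply Lemma~\ref{finish}. So assume that $a\not\equiv is$, and hence $\delta_d(H)>\delta_d(P)$. It suffices to find a matching of bounded size in $H$, with an odd number of edges in $X$, whose deletion preserves the other hypotheses of Lemma~\ref{finish}. The \emph{type} of a set is the size of its intersection with $A$. Recall from Proposition~\ref{barriers} that $H(L)\ge1/2-\sigma$ for all $d$-sets $L$.

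Suppose first that $a\le n/6$, and put $\beta:=(1-2a/n)^{1.1k'}$. Then $\sigma=o(\beta)$ and $\beta\ge e^{-3a/s}$. By Proposition~\ref{kraw}, every $d$-set $L$ of type $t\not\equiv i$ has $P(L)\le(1-\beta)/2$, and hence $X(L)\ge\beta/3$. Asymptotically half of all $d$-sets have such a type, so $x\ge\beta/7$. Also $\beta_k(a,n)\le\beta$, so $y\le x+\sigma+\beta/2\le8x$. A random $k$-set contains half of $A$ with probability at most $2^as^{-a/2}=o(x)$. By Lemma~\ref{inherit}, its deletion spoils the bounds on $Y$ with probability at most $ye^{-s}=o(x)$. So a single edge of $X$ will do.

From now on let $p:=a/n\ge1/6$. By Proposition~\ref{kraw}, every $d$-set $L$ satisfies
\begin{equation}\label{xy}
|P(L)-1/2|\le0.7^{k'}/2\quad\text{and}\quad Y(L)\le X(L)+0.7^{k'}.
\end{equation}
Let $x^*$ be the largest density of $X$ among the $k$-sets of one type, and put $z:=x^*+0.7^{k'}$. Then $y\le z$. The edges of $X$ may all have atypical types, so we compensate with further edges.

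Let $E$ be a random set whose size (at most $k$) and type $t_0$ are fixed below. Define $u^*$ by $t_0+30u^*=p(|E|+30k)$, so that $|u^*-pk|\le k/30$. Extend a random $d$-set of type $t$ to a random $k$-set. Its type has variance at most $k$. As $t$ runs from $0$ to $d$, its mean type increases in steps of at most $1$ from $pk'+o(k)$ to $d+pk'+o(k)$. Choose $t$ so that this mean is within $1$ of $u^*$. By Chebyshev's and Markov's inequalities and (\ref{xy}), there is a type $u=u^*+O(\sqrt k)$ such that:
\begin{itemize}
\item $H$ has density at least $1/4$ among the $k$-sets of type $u$;
\item if $z\le1/100$, then $u\equiv i$ and $Y$ has density at most $10z$ among these sets.
\end{itemize}

Let $e_1,\dots,e_{30}$ have type $u$. Let $e_{31}$ have the type of a random member of $P$, conditioned to lie within $\sqrt k$ of $pk$. Given the types, choose $E,e_1,\dots,e_{31}$ disjoint at random, and let $W$ be their union. An even number of the $e_l$ lie outside $P$. We have $\Pp(e_{31}\in Y)=O(y)$, and by (\ref{cov}) all the $e_l$ are edges with probability at least some constant $c>0$.

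The type of $W$ is $p|W|+O(\sqrt k)$ and takes each value with probability $O(k^{-1/2})$. By the local limit theorem for hypergeometric laws, $W$ therefore has bounded density with respect to a random set of the same size. So deleting $W$ spoils the bounds on $Y$ with probability $O(ye^{-s})$. There are three cases.

\emph{Case 1: $k'\le\sqrt s$.} Let $E$ be a random $d$-set of a type which has minimum degree in $P$. Since $\delta_d(H)>\delta_d(P)$, there is a $k'$-set $M=M(E)$ with $E\cup M\in X$. Whp the $e_l$ avoid $M$, and deleting $M$ changes all densities and normalised degrees by $O(k'/s)=o(1)$. So with positive probability $E\cup M,e_1,\dots,e_{31}$ is the required matching.

\emph{Case 2: $k'>\sqrt s$ and $x^*<0.7^{k'}$.} Choose $E$ and $M$ as in Case 1. The $e_l$ avoid $M$ with probability at least $e^{-O(k'/s)}$. The probability that some $e_l\notin H$, or that $Y[V\setminus W]>0.8^{k'}$, is $O((7/8)^{k'})$, which is smaller. Fix an outcome in which the $e_l$ avoid $M$ and neither event occurs. After deleting $M$ as well, $Y$ has density at most $0.8^{k'}e^{O(k'/s)}=o(1/s)$. So all its normalised vertex degrees are $o(1)$.

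\emph{Case 3: $k'>\sqrt s$ and $x^*\ge0.7^{k'}$.} Let $E$ be a random $k$-set of a type attaining $x^*$. If $x^*\ge1/s$, then (\ref{cov}) gives
$$\Pp(E\in X,\ e_1,\dots,e_{31}\in H)\ge cx^*-O(\sqrt{x^*}/s)\ge cx^*/2.$$
If $x^*<1/s$, then $z\le2x^*=o(1)$, and (\ref{cov}) gives $\Pp(E\in X,\ e_l\notin H)=O(x^*z+\sqrt{x^*z}/s)=o(x^*)$ for each $l$. So the same lower bound holds. Since $ye^{-s}=o(x^*)$, with positive probability $E,e_1,\dots,e_{31}$ is the required matching.
\end{proof}

\section{Proof of the main result}\label{final}

\noindent\textbf{Proof of Theorem~\ref{main}.}
The lower bound is given by the two obstructions. If the upper bound fails for every $C$, then there is a sequence of $k$-graphs $H$ with $s\to\infty$ and $\delta_d(H)>\max\{\dsp,\dpar\}$ which have no perfect matching. By Theorem~\ref{fixed}, $k\to\infty$. Passing to a subsequence, we may assume that $d/k\to\kappa$ and $\bar H\to\alpha\ge1/2$.

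Apply Lemma~\ref{fractional}, replacing $d$ by $\lfloor k/2\rfloor$ if $\kappa>1/2$. Outcome (ii) is impossible if $\kappa>1/2$, and otherwise it is excluded by Lemma~\ref{space}. So (i) holds, and Theorem~\ref{rounding} shows that $\alpha=1/2$. In particular $d\ge k/4$.

All sets $L$ of size $\lfloor k/4\rfloor$ satisfy $H(L)\ge1/2-o(1)$, so $\Var H(L)=o(1)$. By (\ref{levels}), every fixed level $j\ge1$ of $H$ has norm $o(1)$. Using (\ref{levels}) again, we obtain
\begin{equation}\label{half}
H(S)=1/2+o(1)\quad\text{and}\quad H[W]=1/2+o(1)
\end{equation}
for almost all sets $S$ of size $\lfloor0.8k\rfloor$, and for almost all sets $W$ of any given size between $1.2k$ and $2k$.

Let $H_2$ be the $2k$-graph whose edges are the unions of two disjoint edges of $H$. We claim that $H_2(S)\ge1/2-o(1)$ for every singleton $S$ and for almost every $S$ of size $\lfloor0.8k\rfloor$. Take random disjoint $k$-sets $e\supseteq S$ and $e'$, with union $W$. By (\ref{cov}), both are edges with probability at least $1/4-o(1)$. Given $W$, the set $e'$ is an edge with probability $H[W\setminus S]$, which is whp $1/2+o(1)$ by (\ref{half}). The claim follows.

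Suppose that $\bar H_2\ge1/2+\gamma$ along a subsequence, for some constant $\gamma>0$. If $s$ is odd, delete a random edge of $H$. By Lemma~\ref{inherit}, this whp preserves the density and degree bounds for $H_2$ up to $o(1)$. As $1/2>1-e^{-0.6}$, Lemma~\ref{fractional} with $\kappa=0.4$ and $\delta=1/2$ gives outcome (i) for $H_2$. Then Theorem~\ref{rounding} yields a perfect matching of $H_2$ and hence of $H$, a contradiction.

So $\bar H_2\le1/2+o(1)$. Put $\chi:=2H-1$. For a $2k$-set $W$, let $\psi(W)$ be the mean of $\chi(e)\chi(W\setminus e)$ over the $k$-sets $e\subseteq W$. If $W\notin H_2$ then $1+2\chi[W]+\psi(W)=0$. By (\ref{half}), we therefore have $\psi=-1+o(1)$ on a proportion at least $1/2-o(1)$ of all $W$. On the other hand $\psi\le1$, and $\bar\psi=o(1)$ by (\ref{cov}). So $|\psi|=1-o(1)$ for almost all $W$.

Let $\psi^*$ be the sign of $\psi$. For random disjoint $k$-sets $e,e'$, whp $\chi(e)\chi(e')=\psi^*(e\cup e')$. Since $\chi^2=1$, Theorem~\ref{dst} applies to $\psi^*$ with $\eps=o(1)$. Let $A$ be the resulting set and put $\phi(e):=\chi(e)(-1)^{|e\cap A|}$. Then $\E\phi(e)\phi(e')=1-o(1)$, and so $|\bar\phi|=1-o(1)$ by (\ref{cov}). Thus $H\triangle P(A,i)$ has density $o(1)$ for some $i$. Lemma~\ref{parity} now gives a perfect matching, a final contradiction.\qed

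\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
For large $n/k$, combine Theorem~\ref{main} with Proposition~\ref{barriers}. For bounded $n/k$ the statement is trivial.\qed

\section{Concluding remarks}

The factor $1-1/k$ in the theorem of Daykin and H\"aggkvist can now be replaced by an absolute constant. That is, there is $c>0$ such that $\delta_1(H)\ge(1-c)\binom{n-1}{k-1}$ forces a perfect matching for all $k\ge3$ and all $n\in k\mathbb N$. For large $n/k$ this follows from Corollary~\ref{cor}. For bounded $n/k$, a random partition shows that any density above $1-k/n$ suffices.

Some lower bound on $n/k$ is needed in Theorem~\ref{main}. The ten triples of the $2$-$(6,3,2)$ design are pairwise intersecting and have minimum vertex degree $5$, whereas $\dsp=\dpar=4$ for $(k,d,n)=(3,1,6)$. Our proof uses compactness and gives no explicit value of $C$. It would be interesting to find the least one.

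\end{document}
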